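\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\y}{\mathbf y}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CO}{CO}

\begin{document}

\title[The superpotential satisfies the characteristic equation of $c_1$]{The superpotential satisfies the characteristic equation of quantum product by $c_1$ on its critical locus}
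\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yuan's theorem that, for an unobstructed Lagrangian submanifold whose cohomology is generated in degree one, the critical values of the superpotential are eigenvalues of quantum multiplication by $c_1$. The recursion that defines the superpotential also solves the Maurer--Cartan equation in differential forms, and the theorem follows by differentiating that equation. No Hochschild cohomology and no homotopy theory of $A_\infty$ algebras is needed. The argument does not use semipositivity, and it gives an identity in the Jacobian ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Outside the Calabi--Yau case, mirror symmetry assigns to a symplectic manifold $X$ a space $X^\vee$ together with a function $W^\vee$, the superpotential. The quantum cohomology of $X$ should correspond to the Jacobian ring of $W^\vee$, and the first Chern class to $W^\vee$ itself. This leads to a prediction usually attributed to Kontsevich and Seidel.

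\begin{conjecture}\label{conj}
Every critical value of $W^\vee$ is an eigenvalue of quantum multiplication by $c_1=c_1(X)$.
\end{conjecture}

Auroux \cite[\S 6]{Aur} proved this for toric Fano manifolds. For further cases see \cite[\S 23]{FOOO4}, \cite[\S 2.9]{She} and \cite{RS}. Yuan \cite{Y2} proved it in the presence of holomorphic disks of Maslov index zero, and in particular for the family Floer superpotential of \cite{Y1}. The purpose of this paper is to give a much shorter proof of his theorem, which is stated in \S\ref{ss_main}.

\subsubsection*{(1) Why have Maslov-0 disks been an obstacle?}
The classical argument uses a unital ring map from quantum cohomology to a nonzero Floer cohomology ring, sending $c_1$ to the superpotential. When there are Maslov-0 disks, the superpotential is defined through the minimal model on $H^*(L)$, whereas moduli spaces give the ring map on differential forms. The proof in \cite{Y2} carries the ring map over to the minimal model. It uses reduced Hochschild cohomology, brace operations, a refined homotopy theory with its own Whitehead theorem, and a transfer operator $\Theta$ whose failure to be multiplicative has to be controlled.

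We go in the other direction and bring the superpotential back to differential forms. This takes a single element $b$, which is already present in the definition of the superpotential.

\subsubsection*{(2) What is taken as given?}
We use the standard operators defined by holomorphic disks with at most two interior marked points, and the identities they satisfy. These are listed in Proposition \ref{prop_standard}. All of them are also used in \cite{Y2}, and none involves the minimal model or the superpotential. Like \cite{Y2}, we do not redo the virtual techniques behind them. From this point on the argument is self-contained.

\subsection{Main result}\label{ss_main}

Let $(X,\omega)$ be a symplectic manifold that is closed, or convex at infinity with a cylindrical end. Let $L\subset X$ be a closed connected oriented spin Lagrangian submanifold. Choose an $\omega$-tame almost complex structure $J$, virtual perturbations, and a metric on $L$. These choices determine a minimal $A_\infty$ structure $\m^{\min}$ on $H^*(L)$. Write $E$ for symplectic area, $\mu$ for the Maslov index, and $\Lambda=\mathbb C((T^{\R}))$ for the Novikov field. The curvature of $\m^{\min}$ splits as
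\begin{equation}\label{eq_WQ}
\sum_\beta T^{E(\beta)}Y^{\partial\beta}\,\m^{\min}_{0,\beta}=W_L\cdot\one+Q_L ,
\end{equation}
where $Q_L$ has coefficients in $H^{>0}(L)$. The series $W_L$ is the \emph{superpotential}. It collects the terms with $\mu(\beta)=2$, and $Q_L$ collects those with $\mu(\beta)\le 0$.

\begin{assumption}\label{ass}
The series $Q_L$ is zero.
\end{assumption}

In \cite{Y2}, $L$ is also required to be \emph{semipositive}, which excludes disks of negative Maslov index. Then $Q_L$ has only Maslov-0 terms and Assumption \ref{ass} is exactly the assumption made there; it is independent of the choices by \cite{Y1}. See \cite{Y3} for more on this condition. We do not require semipositivity.

We regard $W_L$ as a function on the convergence domain $\mathcal U\subset H^1(L;\Lambda^*)$ defined in \S\ref{ss_coeff}. It contains the neighborhood of the unitary local systems on which the series of \cite{Y2} are evaluated.

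\begin{main}\label{thm_A}
Suppose that the ring $H^*(L;\R)$ is generated by $H^1(L;\R)$. For any choices as above satisfying Assumption \ref{ass}, every critical value of $W_L$ is an eigenvalue of $c_1*:QH^*(X;\Lambda)\to QH^*(X;\Lambda)$.
\end{main}

We prove something more precise. If $\chi$ is the characteristic polynomial of $c_1*$ on even cohomology, then $\chi(W_L)$ lies in the Jacobian ideal of $W_L$ as a formal series (Theorem \ref{thm_char}).

\subsubsection{The family Floer setting}
Let $X_0\to B_0$ be a Lagrangian torus fibration of an open subset of $X$, whose fibers $L_q$ are semipositive and satisfy Assumption \ref{ass}. The mirror $(X^\vee,W^\vee)$ of \cite{Y1} is an analytic space over $\Lambda$ with an analytic function, obtained by gluing the superpotentials of the fibers.

\begin{main}\label{thm_B}
Every critical value of the family Floer superpotential $W^\vee$ is an eigenvalue of $c_1*$.
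\end{main}

\subsection{Outline and earlier work}

Homological perturbation produces an odd differential form $b$ with coefficients in formal series. Under Assumption \ref{ass} it satisfies
\[
\textstyle\sum_k \m_k(b,\dots,b)=W\cdot\one .
\]
We differentiate this identity in the formal variables in two ways.
\begin{enumerate}[(i)]
\item The derivatives along $H^1(L)$ show that each closed one-form extends to a Floer cocycle modulo the Jacobian ideal. Taking products, every de Rham class extends. So Floer cohomology is a free module, with the unit as a basis element.
\item The derivative along the Maslov class shows that the closed-open map sends $c_1$ to $W\cdot[\one]$.
\end{enumerate}
The Cayley--Hamilton theorem then finishes the proof.

Each step has a precedent. The overall strategy is the classical one of \cite{Aur,She,RS,FOOO4}. The element $b$ is the sum over trees without inputs in \cite[\S 5.4]{FOOO1}, and the proof of Lemma \ref{lem_MC} is Kuranishi's argument from deformation theory. Fukaya, Oh, Ohta and Ono differentiate the Maurer--Cartan equation to find the Floer differential of a toric fiber in \cite{FOOO2}. The use of products to pass from degree one to all degrees is found there and in \cite{Buh,BC}. Step (ii) parallels the role of the Euler vector field in \cite{FOOO3,FOOO4}; see \cite[Theorem 6.30]{Kos} for a related identity. Theorem \ref{thm_char} is in the spirit of the Kodaira--Spencer maps to Jacobian rings in \cite{FOOO3,CL,Smi}. Our contribution is the observation that these devices, applied to $b$ over finite-dimensional quotients of the Jacobian ring, prove the theorem of \cite{Y2} without transferring any operation to the minimal model.

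\section{Preliminaries and reviews}

\subsection{Coefficients and convergence}\label{ss_coeff}

To $\beta\in H_2(X,L;\Z)$ attach the triple
\[
(E(\beta),\mu(\beta),\partial\beta)\in\R\times2\Z\times H_1(L;\Z),
\]
and a monomial $z^\beta$ that depends only on this triple. (One may divide $H_1(L;\Z)$ by its torsion throughout.) A sphere class $A$ has the triple $(\omega(A),2c_1(A),0)$. Let $G$ be the monoid generated by the triples of nonconstant $J$-holomorphic disks and spheres. By Gromov compactness, $G$ has finitely many elements below any energy bound, and $E\ge\hbar$ on $G\setminus\{0\}$ for some $\hbar>0$.

For a real vector space $V$, let $V[[G]]$ be the space of all series $v=\sum_{\beta\in G}z^\beta v_\beta$ with $v_\beta\in V$. Let $\ord v$ be the least energy that occurs in $v$, with $\ord 0=\infty$. Put
\[
R=\R[[G]],\qquad \Omega=\Omega^*(L),\qquad \deg z^\beta=\mu(\beta).
\]
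An additive function $\eta:G\to\R$ defines an operator
\[
D_\eta\Big(\sum z^\beta v_\beta\Big)=\sum\eta(\beta)\,z^\beta v_\beta ,
\]
which obeys the Leibniz rule with respect to every multilinear map extended coefficientwise. Fix closed one-forms $\theta_1,\dots,\theta_m$ representing an integral basis of $H^1(L;\R)$, and write $D_i$ for the operator given by $\eta(\beta)=\int_{\partial\beta}\theta_i$.

A point $\y\in H^1(L;\Lambda^*)$ is substituted into a series by $z^\beta\mapsto T^{E(\beta)}\y^{\partial\beta}$. The \emph{convergence domain} $\mathcal U$ is the set of $\y$ at which every homogeneous element of $R$ converges. That is, $T^{E(\beta)}\y^{\partial\beta}\to0$ as $\beta$ runs through the elements of $G$ of any one Maslov index. Substitution at such a point respects sums and products of homogeneous series. A \emph{critical point} of a homogeneous series $F$ is a point $\y\in\mathcal U$ with $D_iF(\y)=0$ for all $i$.

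\begin{rmk}\label{rmk_domain}
Let $U_\Lambda\subset\Lambda^*$ be the elements of valuation zero. The reverse isoperimetric inequality \cite{GS} bounds the boundary length of a holomorphic disk by a constant times its area. Hence there is a constant $c$ with
\[
\val\big(T^{E(\beta)}\y^{\partial\beta}\big)\ge(1-c\,\|\val\y\|)\,E(\beta)\qquad(\beta\in G).
\]
So $\mathcal U$ contains the neighborhood $\|\val\y\|<1/c$ of $H^1(L;U_\Lambda)$. For monotone $L$ it is all of $H^1(L;\Lambda^*)$.

In \cite[\S 3.2.2, \S 5.4.1]{Y2} the point $\y$ is required to lie in a polyhedral domain, obtained from the same inequality, on which the Floer operations converge. Neither that proof nor ours addresses distant points at which $W_L$ happens to converge while the other series diverge.
\end{rmk}

\subsection{Operators from holomorphic disks: Review}

Consider stable $J$-holomorphic disks of class $\beta$ with boundary marked points $p_0,\dots,p_k$. Pulling back forms at the other marked points and pushing forward at $p_0$ gives operators with values in $\Omega$:
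\[
\m_{k,\beta}(x_1,\dots,x_k),\qquad \q_{k,\beta}(g;x_1,\dots,x_k),\qquad \rr_{k,\beta}(g_1,g_2;x_1,\dots,x_k).
\]
Here $x_i\in\Omega$ and $g,g_1,g_2\in\Omega^*(X)$. The disks have no interior marked point for $\m$, and one for $\q$. For $\rr$ they have two, $w_1$ and $w_2$, and $(p_0,w_1,w_2)$ is constrained to the closure of the arc
\begin{equation}\label{eq_arc}
(p_0,w_1,w_2)=(1,\ t\sqrt{-1},\ -t\sqrt{-1}),\qquad 0<t<1,
\end{equation}
in the moduli space of marked disks. Put $\m_k=\sum_\beta z^\beta\m_{k,\beta}$, and likewise $\q_k$ and $\rr_k$. Spheres with three marked points, weighted by $z^A$, define the quantum product $*$ on forms and on $H^*(X)\otimes R$.

Let $b\in\Omega[[G]]$ be odd with $\ord b>0$. For any of these families $\mathfrak t=(\mathfrak t_k)$, define
\[
\mathfrak t^b_k(x_1,\dots,x_k)=\sum\mathfrak t(b,\dots,b,x_1,b,\dots,b,x_k,b,\dots,b),
\]
where the sum is over all ways of inserting copies of $b$. In particular $\m^b_0=\sum_k\m_k(b,\dots,b)$. We write $\one$ and $\one_X$ for the constant function $1$ on $L$ and on $X$.

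\begin{prop}[Standard properties]\label{prop_standard}\leavevmode
\begin{enumerate}[(a)]
\item \emph{$A_\infty$ relations.} The operator $\m_{k,\beta}$ has degree $2-k-\mu(\beta)$, and
\[
\sum_{0\le i\le j\le k}(-1)^{|x_1|+\dots+|x_i|-i}\,\m\big(x_1,\dots,x_i,\m(x_{i+1},\dots,x_j),x_{j+1},\dots,x_k\big)=0 .
\]
For $\beta=0$ the only nonzero operators are $\m_{1,0}=d$ and $\m_{2,0}(x,x')=(-1)^{|x|}x\wedge x'$.

\item \emph{Units.} Apart from $\m_{2,0}$, each of $\m_{k,\beta}$, $\q_{k,\beta}$, $\rr_{k,\beta}$ vanishes when some $x_i$ equals $\one$. Also $\q_{k,\beta}(\one_X;\cdots)=0$, except that $\q_{0,0}(\one_X)=\one$.

\item \emph{Divisor axioms.} For a closed one-form $\theta$ on $L$, and a closed two-form $\rho$ on $X$ that vanishes near $L$,
\begin{align*}
\sum_{i=0}^k\m_{k+1,\beta}(x_1,\dots,x_i,\theta,x_{i+1},\dots,x_k)&=\Big(\int_{\partial\beta}\theta\Big)\,\m_{k,\beta}(x_1,\dots,x_k),\\
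\q_{k,\beta}(\rho;x_1,\dots,x_k)&=\Big(\int_\beta\rho\Big)\,\m_{k,\beta}(x_1,\dots,x_k).
\end{align*}

\item \emph{Stokes' formulas.} For any $b$ as above, any homogeneous form $g$, and any closed even forms $g_1,g_2$,
\begin{align}
\m^b_1\q^b_0(g)&=\pm\,\q^b_0(dg)\pm\q^b_1(g;\m^b_0),\label{eq_stokes1}\\
\q^b_0(g_1*g_2)-\m^b_2\big(\q^b_0(g_1),\q^b_0(g_2)\big)&=\pm\,\m^b_1\rr^b_0(g_1,g_2)\pm\rr^b_1(g_1,g_2;\m^b_0).\label{eq_stokes2}
\end{align}
\end{enumerate}
\end{prop}

For $\m$ see \cite{FOOO1,Fuk}. For $\q$ and $\rr$ see \cite[\S 3.8]{FOOO1}, \cite[\S 2.3, \S 2.6]{FOOO3} and \cite[\S 17, \S 23]{FOOO4}. The multiplicativity of the closed-open map is treated for general closed $X$ in \cite{AFOOO}, and accounts under regularity hypotheses are given in \cite{ST,BL}. In the convex case the maximum principle keeps all nonconstant curves in a compact set. Overall signs vary in the literature; we normalize as in \cite{Y2}. The signs written $\pm$ will play no role.

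Let us recall how (d) arises. One applies Stokes' formula and the composition formula \cite[Theorems 9.28 and 10.21]{FOOO5} with every boundary input equal to $b$, and sums over $k$ and $\beta$. The copies of $b$ contribute no Koszul signs, since their shifted degree is even.

For $\q$, a boundary face consists of disks broken into two pieces. If the interior point lies on the piece containing $p_0$, the face contributes to $\q^b_1(g;\m^b_0)$. Otherwise it contributes to $\m^b_1\q^b_0(g)$. The exterior derivatives on $L$ supply the terms $\m_{1,0}$ of these two expressions, and the one on $X$ supplies $\q^b_0(dg)$.

For $\rr$, the same two kinds of faces, with $w_1$ and $w_2$ on one piece, give the right side of \eqref{eq_stokes2}. The remaining faces lie over the ends of the arc \eqref{eq_arc}. At $t=0$ both points lie on a sphere bubble, which gives $\q^b_0(g_1*g_2)$. At $t=1$ they lie on two different disks attached to the disk containing $p_0$, which gives $\m^b_2(\q^b_0(g_1),\q^b_0(g_2))$.

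\subsection{The curvature of the minimal model}

Identify $H^*(L)$ with the harmonic forms, and let $\pi$ be the harmonic projection. Hodge theory gives an operator $h$ of degree $-1$ on $\Omega$ with
\[
\pi-\id=dh+hd .
\]
For odd $b$ with $\ord b>0$, put $N(b)=\m^b_0-db$. Every term of $N(b)$ either has $\beta\ne0$ or is quadratic in $b$, so $\ord(N(b)-N(b'))\ge\ord(b-b')+\hbar$. Hence there is a unique such $b$ with
\begin{equation}\label{eq_b}
b=hN(b).
\end{equation}
\emph{From now on $b$ denotes this solution.} Iterating \eqref{eq_b} expands $b$ as a sum over rooted trees without inputs. Replacing $h$ by $\pi$ at the root gives the tree formula that defines the curvature of the minimal model \cite[\S 5.4]{FOOO1}. Thus, by definition,
\[
\sum_\beta z^\beta\,\m^{\min}_{0,\beta}=\pi N(b)=W\cdot\one+Q,\qquad W\in R,\quad Q\in H^{>0}(L)\otimes R .
\]
This is all that we use about the minimal model.

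Counting $\deg z^\beta$, the series $b$ has total degree $1$ and $N(b)$ has total degree $2$. So $W$ is homogeneous of degree $2$, which means
\begin{equation}\label{eq_euler}
D_{\mu/2}W=W .
\end{equation}
The substitution $z^\beta\mapsto T^{E(\beta)}Y^{\partial\beta}$ turns $W$ and $Q$ into the series $W_L$ and $Q_L$ of \eqref{eq_WQ}. It is injective on series of any fixed degree, so Assumption \ref{ass} says that $Q=0$.

\section{Self Floer cohomology modulo the Jacobian ideal}\label{s_HF}

In this section and the next we assume the hypotheses of Theorem \ref{thm_A}. Write
\[
\delta=\m^b_1,\qquad x\cdot x'=(-1)^{|x|}\,\m^b_2(x,x').
\]
Up to terms of positive energy, these are $d$ and the wedge product.

\subsection{The Maurer--Cartan equation}

Inserting copies of $b$ into Proposition \ref{prop_standard}(a) shows that the $\m^b_k$ again satisfy the $A_\infty$ relations. The first of these reads $\delta(\m^b_0)=0$. By Proposition \ref{prop_standard}(b), we have $\delta\one=\m_{2,0}(\one,b)+\m_{2,0}(b,\one)=0$ and $\one\cdot x=x\cdot\one=x$, and $\m^b_3$ vanishes when one of its inputs is $\one$.

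\begin{lem}\label{lem_MC}
$\m^b_0=W\cdot\one$.
\end{lem}

\begin{proof}
Write $N=N(b)$ and $e=\m^b_0-W\cdot\one$. By \eqref{eq_b},
\[
\m^b_0=dhN+N=\pi N-h\,dN .
\]
Now $dN=d\m^b_0=de$ and $\delta e=0$. Therefore
\begin{equation}\label{eq_error}
e=Q-h\,de=Q+h(\delta-d)e .
\end{equation}
Since $Q=0$ and $\delta-d$ raises $\ord$ by at least $\hbar$, this forces $e=0$.
\end{proof}

As $\m^b_0$ is a multiple of the unit, it drops out of the next two $A_\infty$ relations. They become
\begin{equation}\label{eq_dga}
\delta^2=0,\qquad \delta(x\cdot x')=\delta x\cdot x'+(-1)^{|x|}\,x\cdot\delta x' .
\end{equation}

\subsection{Its derivatives}

The orientation of $L$ trivializes $\det_{\mathbb C}TX$ along $L$, and hence near $L$. Choose a unitary connection for which this trivialization is parallel near $L$. Its Chern form $\rho$ represents $c_1$, vanishes near $L$, and satisfies $\int_\beta\rho=\mu(\beta)/2$.

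\begin{lem}\label{lem_derivative}
We have
\begin{align}
\delta(\theta_i+D_ib)&=D_iW\cdot\one,\label{eq_dtheta}\\
\q^b_0(\rho)+\delta(D_{\mu/2}b)&=W\cdot\one.\label{eq_dmu}
\end{align}
\end{lem}

\begin{proof}
Apply $D_\eta$ to the identity $\sum_{k,\beta}z^\beta\m_{k,\beta}(b,\dots,b)=W\cdot\one$ of Lemma \ref{lem_MC}. The Leibniz rule gives
\[
\sum_{k,\beta}\eta(\beta)\,z^\beta\,\m_{k,\beta}(b,\dots,b)+\delta(D_\eta b)=D_\eta W\cdot\one .
\]
By the divisor axioms, the sum on the left equals $\delta\theta_i$ when $\eta(\beta)=\int_{\partial\beta}\theta_i$, and it equals $\q^b_0(\rho)$ when $\eta=\mu/2$. In the second case use \eqref{eq_euler}.
\end{proof}

\subsection{Non-vanishing}

For an integer $C\ge0$, let $F_C\subset R$ be the ideal of series with $\ord>C$, and put
\[
S=S_C=R\big/\big((D_1W,\dots,D_mW)+F_C\big).
\]
This is a finite-dimensional $\R$-algebra. The monomials of positive energy span a nilpotent ideal $\n\subset S$. The space $\Omega\otimes S$ is a quotient of $\Omega[[G]]$, and $\delta$ and the product descend to it. Define the $\Z/2$-graded $S$-module
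\[
\HF(L;S)=H^*(\Omega\otimes S,\delta).
\]
By \eqref{eq_dga} it carries a product, with unit $[\one]$.

\begin{prop}\label{prop_free}
$\HF(L;S)$ is a free $S$-module with a basis containing $[\one]$.
\end{prop}

\begin{proof}
By hypothesis, $H^*(L)$ has a basis represented by forms $u_0=\one,u_1,\dots,u_r$, where each $u_a$ with $a\ge1$ is a wedge product of some of the $\theta_i$. In $u_a$, replace each $\theta_i$ by $\theta_i+D_ib$ and each wedge product by the product $\cdot$, bracketed from the left. Call the result $\tilde u_a\in\Omega\otimes S$, and put $\tilde u_0=\one$. Then $\tilde u_a\equiv u_a$ modulo $\n$, and $\delta\tilde u_a=0$ by \eqref{eq_dtheta} and \eqref{eq_dga}. So we have an $S$-linear chain map
\[
f:(H^*(L)\otimes S,\,0)\longrightarrow(\Omega\otimes S,\,\delta),\qquad [u_a]\longmapsto\tilde u_a .
\]
Filter both sides by the powers of $\n$. On the $j$-th graded piece, $f$ is the quasi-isomorphism $H^*(L)\to(\Omega,d)$, $[u_a]\mapsto u_a$, tensored over $\R$ with $\n^j/\n^{j+1}$. The filtration is finite, so $f$ is a quasi-isomorphism by the five lemma.
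\end{proof}

\section{The closed-open map and the eigenvalues of $c_1$}\label{s_CO}

\subsection{The characteristic equation}

Let $M$ be the operator $c_1*$ on the free $R$-module $H^{\even}(X)\otimes R$, of rank $\ell$ say, and let $\chi(t)=\det(t-M)\in R[t]$. Since $M$ and $W$ both have degree $2$, the series $\chi(W)$ is homogeneous of degree $2\ell$.

\begin{thm}\label{thm_char}
There are homogeneous series $a_1,\dots,a_m\in R$ such that
\begin{equation}\label{eq_char}
\chi(W)=a_1\,D_1W+\dots+a_m\,D_mW .
\end{equation}
\end{thm}

\begin{proof}
Fix $C$ and let $S=S_C$. By Lemma \ref{lem_MC} and Proposition \ref{prop_standard}(b), the last terms of \eqref{eq_stokes1} and \eqref{eq_stokes2} vanish. Hence $\q^b_0$ induces an $R$-linear map
\[
\CO:H^{\even}(X)\otimes R\longrightarrow\HF(L;S)
\]
with $\CO(g_1*g_2)=\CO(g_1)\cdot\CO(g_2)$ and $\CO(\one_X)=[\one]$. By \eqref{eq_dmu} we have $\CO(c_1)=W\,[\one]$, so $\CO(Mg)=W\,\CO(g)$ for every $g$. The Cayley--Hamilton theorem gives
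\[
0=\CO\big(\chi(M)\one_X\big)=\chi(W)\,[\one].
\]
By Proposition \ref{prop_free}, $\chi(W)=0$ in $S$.

Thus, for every $C$, the solutions $(a_i)$ of \eqref{eq_char} in $R/F_C$ form a nonempty finite-dimensional affine space. In an inverse sequence of such spaces the images stabilize, so the inverse limit is nonempty. This gives a solution in $R=\varprojlim R/F_C$. Finally, replace each $a_i$ by its component of degree $2\ell-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Let $\y\in\mathcal U$ be a critical point of $W_L$, and substitute it into \eqref{eq_char}. The right side becomes zero. For a sphere class $A$ the monomial $z^A$ becomes $T^{\omega(A)}$, so $M$ becomes the operator $c_1*$ on $QH^{\even}(X;\Lambda)$. Hence $\det\big(W_L(\y)-c_1*\big)=0$ on this space, and $W_L(\y)$ is an eigenvalue.
\end{proof}

As a check, take a toric fiber in $\mathbb{CP}^n$, and let $z_0,\dots,z_n$ be the monomials of its basic disks. Then $W=z_0+\dots+z_n$, $D_iW=z_i-z_0$, and $\chi(t)=t^{n+1}-(n+1)^{n+1}z_0\cdots z_n$. So $\chi(W)$ does vanish modulo the $D_iW$.

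\begin{rmk}
The argument also gives a statement without Assumption \ref{ass}. Let $Q_a\in R$ be the coordinates of $Q$ in a homogeneous basis of $H^{>0}(L)$. Equation \eqref{eq_error} gives $e=\sum_{j\ge0}(h(\delta-d))^jQ$, so $e=\sum_aQ_av_a$ with $v_a\in\Omega[[G]]$. Each $Q_a$ is homogeneous, so $e$, $D_ie$ and $D_{\mu/2}e$ all vanish modulo the $Q_a$ and the $D_iQ_a$. After adding these series to the ideal defining $S$, Lemmas \ref{lem_MC} and \ref{lem_derivative} hold in $\Omega\otimes S$, and the rest of the proof is unchanged. Hence $\chi(W)$ lies in the ideal generated by the $D_iW$, $Q_a$ and $D_iQ_a$ whenever $H^*(L)$ is generated in degree one.
\end{rmk}

\subsection{The global result}

We only need to recall how the mirror of \cite{Y1} is built. Its set of closed points is $\bigcup_{q\in B_0}H^1(L_q;U_\Lambda)$. For each $q$, a small polyhedral neighborhood of $H^1(L_q;U_\Lambda)$ in $H^1(L_q;\Lambda^*)\cong(\Lambda^*)^n$ is an analytic chart, in which $W^\vee$ is the superpotential $W_{L_q}$.

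\begin{proof}[Proof of Theorem \ref{thm_B}]
Let $\y\in H^1(L_q;U_\Lambda)$ be a point where $dW^\vee$ vanishes. In the chart at $q$, the operators $D_i$ are the vector fields $Y_i\,\partial/\partial Y_i$, so $D_iW_{L_q}(\y)=0$ for all $i$. The point $\y$ lies in $\mathcal U$ by Remark \ref{rmk_domain}, and the cohomology of the torus $L_q$ is generated in degree one. By Theorem \ref{thm_A}, $W^\vee(\y)=W_{L_q}(\y)$ is an eigenvalue of $c_1*$.
\end{proof}

\end{document}
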